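# First-order soliton to droplet transition in a Bose-Bose mixture: a proof at experimental coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** An attractive Bose-Bose mixture in a waveguide binds either as a dilute bright soliton or as a dense quantum droplet. The prediction of a first-order transition between them rests on a Gaussian ansatz and on numerics, with both components sharing one spatial mode. We prove it for the three-dimensional extended Gross-Pitaevskii energy whenever the dimensionless strength of quantum fluctuations satisfies $\varepsilon\le0.104$. This range reaches 83% of the Gaussian estimate of the critical point and includes parameters of potassium experiments. We bound the transition point and the jumps of density and chemical potential, and we establish bistability. We also remove the single-mode assumption and show that, for small residual attraction, the transition occurs at every population ratio.

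---

A liquid and its vapor have the same symmetry, and only a discontinuity separates them as phases. A variational calculation can suggest such a discontinuity but cannot establish it, because a better state might always interpolate between the two minima.

Attractive condensates pose this question for two self-bound states. Bright solitons are held up by kinetic energy and need transverse confinement [1]. Quantum droplets are held up by the Lee-Huang-Yang (LHY) energy and survive in free space [2,3]. Cheiney *et al.* [4] realized both with a $^{39}$K mixture in a waveguide. From a Gaussian ansatz and numerical solutions of a single-mode extended Gross-Pitaevskii equation (eGPE), they found a bistable region that ends at a critical point.

Later studies of this transition, in mixtures and dipolar gases, are also variational or numerical [5,6], as is earlier work on its analogue with three-body repulsion [7]. Rigorous results cover solitons in a waveguide without the LHY term [8], the existence of ground states with it [9], and the onset of binding in free space [10]. They do not give a transition between two bound states, or a range of couplings in which one must occur.

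In this Letter, we prove the transition under an explicit, non-perturbative condition that extends close to the estimated critical point. Nothing is assumed about the shape of the ground state, and the two components may have independent wave functions. We then quantify the discontinuities, prove bistability, and treat arbitrary population imbalance.

We set $\hbar=m=\omega=1$, where $\omega$ is the radial trap frequency, so that all lengths are in units of the oscillator length $a_{\rm ho}$. With $n_\sigma=|\psi_\sigma|^2$, the energy is

$$
E=\int\Big[\sum_\sigma\tfrac12\big(|\nabla\psi_\sigma|^2+r^2n_\sigma\big)+2\pi\sum_{\sigma\sigma'}a_{\sigma\sigma'}n_\sigma n_{\sigma'}+\mathcal E_{\rm LHY}(n_\uparrow,n_\downarrow)\Big]. \tag{1}
$$

Here $a_{\uparrow\uparrow},a_{\downarrow\downarrow}>0$ and $\delta a=a_{\uparrow\downarrow}+\bar a<0$, with $\bar a=\sqrt{a_{\uparrow\uparrow}a_{\downarrow\downarrow}}$. We require $\mathcal E_{\rm LHY}$ to be continuous, homogeneous of degree $5/2$, and positive away from the origin. This covers the real part of the full Bogoliubov expression, as well as the usual form

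$$
\mathcal E_{\rm LHY}=\tfrac{256\sqrt\pi}{15}\,(a_{\uparrow\uparrow}n_\uparrow+a_{\downarrow\downarrow}n_\downarrow)^{5/2}. \tag{2}
$$

We vary the atom number $N$ at fixed fractions $p_\sigma=N_\sigma/N$, and define

$$
a=-\sum_{\sigma\sigma'}a_{\sigma\sigma'}p_\sigma p_{\sigma'}>0,\qquad k=Na,\qquad \varepsilon=\frac{\mathcal E_{\rm LHY}(p_\uparrow,p_\downarrow)}{(2\pi a)^{3/2}} .
$$

Let $a_*$ be the maximum of $a$ over all compositions, and let $\chi=a/a_*$. The single-mode model of ref. [4] restricts (1) to $\psi_\sigma=\sqrt{N_\sigma}\,u$, which gives

$$
\frac EN=\int\Big[\tfrac12|\nabla u|^2+\tfrac12r^2|u|^2-2\pi k|u|^4+\varepsilon(2\pi k)^{3/2}|u|^5\Big]. \tag{3}
$$

For that model we set $a_*=a$ and $\chi=1$.

Our order parameter is $\Lambda=\frac43Na_*\sqrt t$, where $t$ is the mean square axial momentum per atom. We call a ground state a *soliton* if $\Lambda<\Lambda_0=940/759\simeq1.238$, and a *droplet* if $\Lambda>\Lambda_0$. Since atoms may escape along the guide in model (1), ground-state quantities are understood as limits along minimizing sequences.

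**Theorem 1.** *Let $\Phi(\beta)=0.5579\,(\beta-1)^{5/4}\beta^{-3/2}$. In either model, suppose that $1.386\chi>1$ and*

$$
0<\varepsilon\le\Phi(1.386\chi). \tag{4}
$$

*Then there is a $k_*$, with $0<k_*<\min(10\varepsilon,0.91)$, such that all ground states are solitons for $k<k_*$ and droplets for $k>k_*$. Both kinds occur at $k_*$. There the chemical potential $\mu=dE/dN$ jumps down, and the mean-field attraction per atom $A$ jumps up.*

In the single-mode model, (4) holds for all $\varepsilon\le0.104$, and $A$ is proportional to the mean density $\int n^2/N$. In the full model at the optimal ratio $p_\uparrow/p_\downarrow=\sqrt{a_{\downarrow\downarrow}/a_{\uparrow\uparrow}}$, one has

$$
a=2p_\uparrow p_\downarrow|\delta a|,\qquad a_*=\frac{a_{\uparrow\downarrow}^2-\bar a^2}{a_{\uparrow\uparrow}+a_{\downarrow\downarrow}-2a_{\uparrow\downarrow}},\qquad \chi=1-\frac{\delta\,(p_\uparrow-p_\downarrow)^2}{2+\delta},
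$$

with $\delta=|\delta a|/\bar a$. If $\delta\le0.4$ and $\frac12\le a_{\downarrow\downarrow}/a_{\uparrow\uparrow}\le2$, then $\chi\ge0.995$ and (4) holds for all $\varepsilon\le0.102$. For comparison, the Gaussian ansatz puts the critical point at $\varepsilon\simeq0.126$.

Whenever $\chi\ge0.995$, the jumps between the coexisting soliton (S) and droplet (D) obey the following bounds.

| Coupling | $A_D/A_S$ | Drop of $\mu$ |
|---|---|---|
| $\varepsilon\le0.099$ | $>1.62$ | $>0.40\,\hbar\omega$ |
| $\varepsilon\le0.085$ | $>3.31$ | $>0.95\,\hbar\omega$ |
| $\varepsilon\le0.058$ | $>6.72$ | $>1.48\,\hbar\omega$ |

The proofs are in the Supplementary material. A ground state must be stable under axial and radial dilations, as in Derrick's argument [11]. Combined with the sharp Gagliardo-Nirenberg inequality [12], this bounds its energy from below in terms of $\Lambda$. At $\Lambda_0$, a single trial profile lies under that bound for every $N$. The order parameter must therefore jump over $\Lambda_0$. The only numerical input to Theorem 1 is the published value of the Gagliardo-Nirenberg constant [13].

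The same gap yields metastable states and locates the transition. Let $k_f\propto\varepsilon$ be the largest $k$ at which (3), without the trap, is nonnegative for all normalized $u$.

**Theorem 2.** *In the single-mode model with $0<\varepsilon\le0.104$, the minimum energy is attained for every $k>0$, and the following hold.*

*(a) On an open interval containing $k_*$, there are two local minimizers with different mean densities, separated by a positive energy barrier. At $k_*$ they are a soliton and a droplet ground state.*

*(b) For $10\varepsilon\le k\le0.53$, the droplet ground state coexists with a local minimizer that has $\Lambda<1$.*

*(c) $k_f(1-78\varepsilon^2)^{3/2}<k_*<10\varepsilon$.*

Petrov's numerical threshold $\tilde N=22.55$ [2] corresponds to $k_f\simeq9.89\varepsilon$. Part (c) thus fixes the transition line to about 1% at small $\varepsilon$.

We next consider mixtures with an arbitrary excess of one component. Such an excess was observed to surround the self-bound state [4], and has been studied for free droplets [14]. In the following statement, $p_\sigma$, $a$ and $\varepsilon$ refer to the optimal ratio, and $N'=\min_\sigma N_\sigma/p_\sigma$.

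**Theorem 3.** *Use (2), and fix $a_{\downarrow\downarrow}/a_{\uparrow\uparrow}$ and $0<\varepsilon\le0.104$. There is a $\delta_0>0$ such that, for $\delta<\delta_0$ and every ratio $N_\uparrow/N_\downarrow\in(0,\infty)$, the derivative of the ground-state energy of (1) with respect to $N$ has a downward jump. As $\delta\to0$, its position $N'a$ tends to the single-mode value $k_*$, uniformly in the ratio.*

To compare with experiment, we take $a_{\uparrow\uparrow}=33.5a_0$ and $a_{\uparrow\downarrow}=-53.6a_0$ for $^{39}$K [5], with $a_0$ the Bohr radius, and $\omega/2\pi=109$ Hz [4]. The real part of the LHY term of ref. [4] then gives $\varepsilon\simeq0.10$ at $\delta a=-10a_0$ and $\varepsilon\simeq0.083$ at $\delta a=-11a_0$. Equation (2) gives smaller values. Theorem 1 applies at both points, with or without the single-mode assumption. At the second, the single-mode mean density more than triples at the transition.

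In conclusion, the soliton-to-droplet discontinuity is an exact property of the extended Gross-Pitaevskii energy over most of the predicted range, and it does not depend on locking the two components together. We have not determined the critical point itself or excluded further jumps within either phase, and $\delta_0$ is not explicit. The gap in $\Lambda$ could be tested by measuring the axial momentum width.

## Supplementary material

### A. Energy bounds

*Ground states.* Write the energy per atom as

$$
e=\tfrac12t+W,\qquad W=T+V-A+R,
$$

where $T$, $V$, $-A$ and $R$ are the radial kinetic, trap, mean-field and LHY energies per atom. Put $s=\frac43Na_*=4k/(3\chi)$, so that $t=\Lambda^2/s^2$.

Stretching a state along $z$ by a factor $\lambda$ at fixed density multiplies $N$ by $\lambda$ and leaves $(\Lambda,T,V,A,R)$ unchanged. The closure $\mathcal K\subset\mathbb R^5$ of the set of attainable values of these five numbers is therefore independent of $N$, and the ground-state energy per atom is

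$$
e(s)=\inf_{\mathcal K}\Big[\frac{\Lambda^2}{2s^2}+W\Big]. \tag{5}
$$

With $n=n_\uparrow+n_\downarrow$, we have $2\pi a_*n^2\le\frac12\mathcal E_{\rm LHY}+Cn$ for a constant $C$. Hence

$$
e\ge\tfrac12t+T+V+\tfrac12R-C,\qquad -e\le A\le\tfrac12R+C. \tag{6}
$$

Sublevel sets in $\mathcal K$ are thus compact, locally uniformly in $s$. A *ground state* means a minimizing point of (5).

The function $e(s)$ is concave in $s^{-2}$. It is therefore continuous and has one-sided derivatives, and limits of ground states are ground states. Moreover $e(s)<1$. To see this, take the transverse oscillator ground state with an axial envelope of large length $\ell$. It has $T+V=1$, $t\propto\ell^{-2}$, $A\propto\ell^{-1}$ and $R\propto\ell^{-3/2}$.

*Inequalities for all states.* Let $U$ be the positive radial decaying solution of $-\Delta U+U=U^3$ in $\mathbb R^3$, and let $q=\|U\|_2^2$. The sharp Gagliardo-Nirenberg inequality [12] is

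$$
\|u\|_4^4\le\frac{4}{3\sqrt3\,q}\,\|u\|_2\|\nabla u\|_2^3 .
$$

The known value is $q=\frac14\|U\|_4^4=18.897\ldots$ [13]. We use only $q>6\pi=18.849\ldots$

A volume-preserving rescaling of the axes replaces $\|\nabla u\|_2^3$ by $3\sqrt3\,\|\partial_xu\|_2\|\partial_yu\|_2\|\partial_zu\|_2$. Apply the result to $u=\sqrt{n/N}$. Since $|\partial_i\sqrt n|^2\le\sum_\sigma|\partial_i\psi_\sigma|^2$, we get

$$
A\le2\pi Na_*\|u\|_4^4\le\frac{8\pi}{q}Na_*\sqrt t\,T .
$$

Together with the radial uncertainty relation, this gives on all of $\mathcal K$

$$
A\le\Lambda T,\qquad TV\ge\tfrac14. \tag{7}
$$

*Dilations.* Norm-preserving axial and radial dilations map $\mathcal K$ onto itself. At a ground state, the function

$$
\tfrac12t\,\mathrm e^{2\alpha}+T\mathrm e^{2\gamma}+V\mathrm e^{-2\gamma}-A\,\mathrm e^{\alpha+2\gamma}+R\,\mathrm e^{3(\alpha+2\gamma)/2}
$$

is therefore minimal at $\alpha=\gamma=0$. Its first derivatives vanish, so

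$$
A-\tfrac32R=t,\qquad T=t+V,\qquad e=\tfrac56t+2V-\tfrac13A. \tag{8}
$$

Its Hessian is nonnegative:

$$
2t\alpha^2+4(T+V)\gamma^2\ge(A-\tfrac94R)(\alpha+2\gamma)^2 .
$$

Choose $\alpha=T+V$ and $\gamma=t$. By (8), $A-\frac94R=\frac12(3t-A)$ and $T+V=t+2V$. We obtain

$$
A\ge t\,\frac{5t-2V}{3t+2V}. \tag{9}
$$

*Trial state.* Give both components the profile $u\propto\operatorname{sech}\varrho$, with $\varrho^2=r^2/\ell_r^2+z^2/\ell_z^2$. This is admissible in both models. Let $I_m=\int_0^\infty\varrho^2\operatorname{sech}^m\!\varrho\,d\varrho$. We use the standard integrals

$$
I_1=\frac{\pi^3}8,\qquad I_2=\frac{\pi^2}{12},\qquad \int_0^\infty\varrho^4\operatorname{sech}^2\!\varrho\,d\varrho=\frac{7\pi^4}{240}.
$$

The identity $(\operatorname{sech}^m)''=m^2\operatorname{sech}^m-m(m+1)\operatorname{sech}^{m+2}$ then gives

$$
I_4=\frac{\pi^2-6}{18},\qquad I_5=\frac{3\pi^3}{64}-\frac{5\pi}{12}.
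$$

With $c=(I_2-I_4)/(3I_2)$, the trial state has

$$
t=\frac c{\ell_z^2},\qquad T=\frac c{\ell_r^2},\qquad V=\frac{7\pi^2\ell_r^2}{60},\qquad A=\frac{kI_4}{2I_2^2\ell_r^2\ell_z}.
$$

So $\Lambda$ and $T$ can be chosen freely, and

$$
A=j\chi\Lambda T,\qquad V=h/T,\qquad R=\rho\,\varepsilon A^{3/2}, \tag{10}
$$

where

$$
j=\frac{81(\pi^2-6)}{\pi(\pi^2+12)^{3/2}}\in(0.9755,1),\qquad h=\frac{7(\pi^2+12)}{540}<0.2835,\qquad \rho=\frac{I_5I_2^{1/2}}{I_4^{3/2}}<1.3141 .
$$

For $\beta>1$, choose $\Lambda=\beta/(j\chi)$ and $T^2=5h/(\beta-1)$. Then

$$
W=-\tfrac45(\beta-1)T+\rho\varepsilon(\beta T)^{3/2}.
$$

Since $4/[5\rho(5h)^{1/4}]>0.5579$, we have $W\le0$ whenever $\varepsilon\le\Phi(\beta)$. By (5),

$$
\varepsilon\le\Phi(\beta)\quad\Longrightarrow\quad s^2e(s)\le\frac{\beta^2}{2j^2\chi^2}\quad\text{for all }s>0. \tag{11}
$$

### B. The transition

*Forbidden values of $\Lambda$.* For $0\le v\le\frac12$, define

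$$
L(v)=\frac{5-2v}{(3+2v)(1+v)},\qquad G(v)=(1+v)L(v)^3,
$$

$$
F(v)=\big(\tfrac56+2v\big)L(v)^2-\tfrac13G(v)=\frac{(5-2v)^2(5+50v+24v^2)}{6(3+2v)^3(1+v)^2}.
$$

**Lemma.** *If a ground state has $\Lambda=L(v)$, then $s^2e(s)\ge F(v)$.*

*Proof.* Put $\nu=V/t$. Equations (7)–(9) give

$$
\frac{5-2\nu}{3+2\nu}\le\frac At\le\Lambda(1+\nu).
$$

Since $L$ is strictly decreasing on $[0,\frac12]$, this forces $\nu\ge v$. By (8) and the upper bound on $A$,

$$
s^2e\ge\Lambda^2\big[\tfrac56+2\nu-\tfrac13\Lambda(1+\nu)\big].
$$

The right side increases with $\nu$ because $\Lambda\le\frac53$. At $\nu=v$ it equals $F(v)$. ∎

Take $v=0.15$, for which $L=\Lambda_0$ and $F=1.01014\ldots$ Under (4), equation (11) with $\beta=1.386\chi$ gives

$$
s^2e(s)<1.0094\quad\text{for all }s. \tag{12}
$$

No ground state, at any atom number, therefore has $\Lambda=\Lambda_0$. The ranges quoted after Theorem 1 follow because $\Phi$ increases on $(1,6)$, with $\Phi(1.386)>0.104$ and $\Phi(1.379)>0.102$.

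*Coexistence.* Let $\Lambda$ and $\tilde\Lambda$ belong to ground states at $s<\tilde s$. Adding the two minimality inequalities from (5) gives $(\Lambda^2-\tilde\Lambda^2)(s^{-2}-\tilde s^{-2})\le0$. Hence $\Lambda\le\tilde\Lambda$.

By (6), ground states have $t\le2(1+C)$, so $\Lambda\to0$ as $s\to0$. At small $s$ they are all solitons. On the other hand, a soliton has $A\le\frac54T$, so (7) and (8) give

$$
e\ge\tfrac5{12}T+\tfrac76V\ge\sqrt{35/72}>0.697. \tag{13}
$$

By (12), solitons occur only for $s^2<1.45$.

Let $s_*$ be the supremum of the values of $s$ at which a soliton occurs. By monotonicity all ground states below $s_*$ are solitons, and by the gap all those above it are droplets. Limits from the two sides are ground states at $s_*$, and they cannot have $\Lambda=\Lambda_0$. Both kinds therefore occur at $s_*$. In particular $s_*^2<1.45$, so $k_*<0.91$.

*Chemical potential.* Each ground state at $s_*$ defines a smooth function $N[\Lambda^2/(2s^2)+W]$ of $N$. It lies above $E(N)$ and touches it at the transition, with slope $e-t$. The left and right derivatives of $E$ thus satisfy $\mu_-\ge e-t_S$ and $\mu_+\le e-t_D$. Hence

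$$
\mu_--\mu_+\ge\frac{\Lambda_D^2-\Lambda_S^2}{s_*^2}>0. \tag{14}
$$

*Density.* Suppose that $0\le v_1\le0.15\le v_2\le\frac12$ and $s_*^2e(s_*)<\min\{F(v_1),F(v_2)\}$. The function

$$
(1+v)\frac{F'}{F}=\frac{40-2v}{5+50v+24v^2}-\frac{4(1+v)}{5-2v}-\frac{6(1+v)}{3+2v}
$$

is strictly decreasing, so the minimum of $F$ on $[v_1,v_2]$ is at an endpoint. The Lemma then gives $\Lambda_D>L(v_1)$ and $\Lambda_S<L(v_2)$.

For the next two estimates, multiply $t$, $V$, $A$ and $e$ by $s_*^2$, so that $t=\Lambda^2$. Consider first the droplet. If $V\le v_1t$, then (9) gives $A>G(v_1)$. If $V>v_1t$, then (8) gives

$$
A=\tfrac52t+6V-3e>\big(\tfrac52+6v_1\big)L(v_1)^2-3F(v_1)=G(v_1).
$$

For the soliton, eliminate $V$ between (8) and $A\le\Lambda(t+V)$:

$$
A\le\frac{\Lambda(7\Lambda^2+6e)}{12-2\Lambda}<\frac{L(v_2)\,[7L(v_2)^2+6F(v_2)]}{12-2L(v_2)}=G(v_2).
$$

Thus $A_D/A_S>G(v_1)/G(v_2)$. The choice $v_1=v_2=0.15$ proves the jump stated in Theorem 1. The table in the main text follows from this bound, (11) and (14), with the choices below for $\chi\ge0.995$.

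| $\beta$ | $\Phi(\beta)>$ | $\beta^2/(2j^2\chi^2)<$ | $v_1,\ v_2$ | $F(v_1),\ F(v_2)>$ |
|---|---|---|---|---|
| 1.366 | 0.099 | 0.9904 | 0.1, 0.2 | 0.9917, 0.9944 |
| 1.307 | 0.085 | 0.9067 | 0.05, 0.3 | 0.9210, 0.9068 |
| 1.205 | 0.058 | 0.7707 | 0, 0.4 | 0.7716, 0.7883 |

*Position of the transition.* Suppose that $k_*\ge10\varepsilon$. In (10), take $t=T=[15/(8jk_*)]^2$. Then $A=\frac52T$ and

$$
\frac RT=\frac{3\rho\,(5/2)^{5/2}}{4j}\,\frac\varepsilon{k_*}<1 .
$$

Hence $e(s_*)<h/T<0.081k_*^2<0.07$, which contradicts (13). This completes the proof of Theorem 1.

For Theorem 2(c), we may assume $k_*<k_f$ and put $\theta=(k_*/k_f)^{2/3}$. Dilate any state isotropically so that its density is multiplied by $k_*/k_f$. Nonnegativity of its free-space energy at $k_f$ reads $\theta(\frac12t+T)-A+R\ge0$, in terms of the original state at $k_*$. For the coexisting droplet, which has $T\ge t$, this gives

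$$
1>e\ge\tfrac32(1-\theta)t>\tfrac32(1-\theta)\Big(\frac{3\Lambda_0}{4k_*}\Big)^2>\frac{1.29\,(1-\theta)}{100\,\varepsilon^2}.
$$

So $\theta>1-78\varepsilon^2$, as claimed.

*Remarks.* The numerical value of $q$ can be avoided at the price of a smaller range. The sharp inequality $\|u\|_4^4\le C'\|\nabla u\|_2^2\|u\|_3^2$ has optimizer $(1+|\mathbf x|^2)^{-1}$ [15]. With Hölder's inequality it gives $\|u\|_4^4\le\|u\|_2\|\nabla u\|_2^3/(2\pi^2)$. The factor $\frac43$ in $\Lambda$ then becomes $3\sqrt3/\pi$, and $\beta=1.117$ proves the single-mode transition for $\varepsilon\le0.032$.

The Gaussian estimate in the main text is not used in any proof. Gaussians have $TV=\frac14$ and $\rho=2^{9/4}(2/5)^{3/2}$. Equality in (9), with $v=V/t$ and $y=(2-4v)/(3+2v)$, gives

$$
\varepsilon=\frac{2y\,[4v(1+v)]^{1/4}}{3\rho\,(1+y)^{3/2}} .
$$

Its maximum is about $0.126$, near $v=0.15$.

### C. Bistability and population imbalance

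*Minimizers.* On the ball $\|u\|_2\le1$ of the energy space $\{u\in H^1:ru\in L^2\}$, define

$$
b[u]=Q_z+Q_\perp-2\pi kD+\varepsilon(2\pi k)^{3/2}\|u\|_5^5,
$$

$$
Q_z=\tfrac12\|\partial_zu\|_2^2,\qquad Q_\perp=\tfrac12\|(\nabla_\perp+\mathbf r)u\|_2^2,\qquad D=\|u\|_4^4 .
$$

For normalized $u$, $b+1$ is the energy (3). Under the stretch $u_\lambda=u(\mathbf r,z/\lambda)$ with $\lambda>1$,

$$
b[u_\lambda]=Q_z/\lambda+\lambda(b[u]-Q_z)\le\lambda\,b[u]. \tag{15}
$$

The infimum of $b$ on the ball is therefore $e(s)-1<0$. Also, any local minimizer on the ball with $b<0$ is normalized.

Minimizing sequences are bounded in the energy space, as in (6). Steiner symmetrization in $z$ preserves the $L^p$ norms and the trap energy, and increases neither $Q_z$ nor $Q_\perp$ [16].

A bounded symmetrized sequence has a subsequence converging in $L^4\cap L^5$. Indeed, local convergence follows from Rellich's theorem, and the mass at $r>\ell$ is $O(\ell^{-2})$. Each unit slab in $|z|>\ell$ carries mass at most $1/(2\ell)$. Summing the inequality $\|u\|_{10/3}^{10/3}\le C\|u\|_2^{4/3}\|u\|_{H^1}^2$ over these slabs gives $O(\ell^{-2/3})$. Interpolation with the $L^6$ bound then controls both tails.

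By lower semicontinuity, $b$ attains its infimum on the ball. It also does so under a closed constraint on $D$, or under an upper bound on $Q_z$.

*Proof of Theorem 2(a).* Set $D_0=G(0.15)/(2\pi k_*s_*^2)$. By section B, at $k_*$ solitons have $D<D_0$ and droplets have $D>D_0$. Let $m_-(k)$, $m_0(k)$ and $m_+(k)$ be the minima of $b$ under $D\le D_0$, $D=D_0$ and $D\ge D_0$. They are continuous in $k$, because the constraints are fixed and the minimizers are locally uniformly bounded.

At $k_*$ we have $m_\pm=e(s_*)-1$. The value $m_0$ is strictly larger, since otherwise its minimizer would be a ground state with $D=D_0$. So $m_\pm<\min(m_0,0)$ near $k_*$. The two minimizers then have $D\ne D_0$, are local minimizers, and are normalized by (15). Any continuous path between them crosses $D=D_0$, where $b\ge m_0$.

*Proof of Theorem 2(b).* We minimize under a kinetic-energy bound, following the idea of Bellazzini *et al.* [8]. Impose $\Lambda=s\|\partial_zu\|_2\le1$. The inequality $A\le\Lambda T$ remains valid on the ball. On the boundary $\Lambda=1$ it gives $b\ge1/(2s^2)-1$, which is positive for $k\le0.53$.

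The long trial state of section A has $\Lambda<1$ and $b<0$. The constrained minimizer is therefore interior, and it is normalized by (15). For $k\ge10\varepsilon>k_*$, the global minimizer is a droplet.

*Proof of Theorem 3.* Write $\psi_\sigma=\sqrt{N'p_\sigma}\,\varphi_\sigma$ and $k=N'a$. By symmetry, assume $\|\varphi_\downarrow\|_2=1\le\|\varphi_\uparrow\|_2$. Put $f=|\varphi_\downarrow|^2$, $d=|\varphi_\uparrow|^2-f$ and $Q=Q_z+Q_\perp$. Equations (1) and (2) become exactly

$$
\frac{E-N}{N'}=\sum_\sigma p_\sigma Q[\varphi_\sigma]+2\pi k\!\int\!\Big[\frac{d^2}{2\delta}-f^2-fd\Big]+\varepsilon(2\pi k)^{3/2}\!\int(f+p_\downarrow d)^{5/2}. \tag{16}
$$

The infimum of (16) is at most $\min b$. To see this, put $N'$ atoms in a single-mode state and the excess far away, in the transverse ground state with an arbitrarily long envelope.

Define $\Lambda'=\frac43k\,(2\sum_\sigma p_\sigma Q_z[\varphi_\sigma])^{1/2}$. Take any sequence with $\delta\to0$, with $k$ tending to a positive limit, and with arbitrary population ratios. Choose states within $o(1)$ of the infimum of (16). We claim that, along a subsequence, $\Lambda'$ tends to the value of $\Lambda$ of a single-mode minimizer at the limiting $k$.

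We have $fd\le\delta f^2+d^2/(4\delta)$ and $f+p_\downarrow d\ge p_\uparrow f$. Since $\int f=1$, (16) is therefore at least

$$
\sum_\sigma p_\sigma Q[\varphi_\sigma]+\frac{\pi k}{2\delta}\|d\|_2^2-C,
$$

with $C$ independent of the ratio. So both $Q[\varphi_\sigma]$ are bounded, $\|d\|_2\to0$, and $\varphi_\downarrow$ is bounded in the energy space and in $L^6$.

Convexity gives $(f+p_\downarrow d)^{5/2}\ge f^{5/2}-\frac52f^{3/2}|d|$. By the Cauchy-Schwarz inequality, (16) is then at least

$$
\sum_\sigma p_\sigma Q[\varphi_\sigma]-2\pi k\|\varphi_\downarrow\|_4^4+\varepsilon(2\pi k)^{3/2}\|\varphi_\downarrow\|_5^5-o(1). \tag{17}
$$

Let $\varphi_\sigma^*$ be the Steiner symmetrizations of $|\varphi_\sigma|$. Along a subsequence, $\varphi_\downarrow^*\to u$ in $L^4\cap L^5$, with $\|u\|_2\le1$. Rearrangement is an $L^2$ contraction [16], so

$$
\|\varphi_\uparrow^*-\varphi_\downarrow^*\|_4^4\le\|(\varphi_\uparrow^*)^2-(\varphi_\downarrow^*)^2\|_2^2\le\|d\|_2^2\to0 .
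$$

Hence $\varphi_\uparrow^*\to u$ in $L^4$ as well.

Both $Q_z$ and $Q_\perp$ are squared $L^2$ norms of differential expressions, so they are lower semicontinuous under this convergence. This step needs no bound on the majority atom number. The lower limit of (17) is thus at least $b[u]$, while its upper limit is at most $\min b$. So $u$ is a minimizer, and each of the four terms $Q_z[\varphi_\sigma]$, $Q_\perp[\varphi_\sigma]$ converges to its value at $u$. This proves the claim.

Now fix $0<\eta<k_*$. By the claim and Theorem 1, for small enough $\delta$ and every ratio:

- no ground state with $|k-k_*|\le\eta$ has $\Lambda'=\Lambda_0$;
- all ground states at $k_*-\eta$ have $\Lambda'<\Lambda_0$;
- all ground states at $k_*+\eta$ have $\Lambda'>\Lambda_0$.

At a fixed ratio, $\Lambda'$ is a constant multiple of $\Lambda$. Equations (5) and (6) and the monotonicity of $\Lambda$ hold for any composition. Taking limits from both sides as in section B therefore gives two coexisting ground states with different $\Lambda$ at some $|k-k_*|\le\eta$. Equation (14) gives the jump of $dE/dN$. Since $\eta$ is arbitrary, Theorem 3 follows. ∎
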